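\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\ZZ}{\mathbb Z}

\title{A short elementary proof that the uncrossing order is Eulerian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lam proved that the uncrossing order on the matchings of $2n$ points on a
circle, with a minimum adjoined, is Eulerian. His proof uses affine Bruhat order
and the compactified space of electrical networks. We give a short proof directly
from the definition. It rests on one identity, which says how a principal order
ideal grows when two neighbouring chords are made to cross.
\end{abstract}

\maketitle

\section{Introduction}

Let $P_n$ be the set of perfect matchings of $2n$ points on a circle, labelled in
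order by $\ZZ/2n\ZZ$. We call the pairs of a matching \emph{chords}, and write
$c(\sigma)$ for the number of crossing pairs of chords of $\sigma$. A
\emph{lensless drawing} (or lensless medial graph) of $\sigma$ represents the
chords by simple arcs in the disk, meeting only in transversal double points, so
that any two arcs meet at most once. Write $\rho\lessdot\sigma$ if resolving one
crossing in some lensless drawing of $\sigma$ gives a lensless drawing of $\rho$.
The \emph{uncrossing order} on $P_n$ is generated by these cover relations. Let
$\hat P_n$ be $P_n$ with a minimum $\hat0$ adjoined, and put $c(\hat0)=-1$. For
$X\subseteq\hat P_n$ let
\[
\chi(X)=\sum_{\sigma\in X}(-1)^{c(\sigma)}.
\]

\begin{theorem*}[Lam \cite{Lam}]
The poset $\hat P_n$ is Eulerian. That is, it has a minimum and a maximum, it is
graded by $c$, and $\chi([\tau,\eta])=0$ whenever $\tau<\eta$ in $\hat P_n$.
\end{theorem*}

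\subsection*{Previous work}
Special cases were known to Alman, Lian and Tran \cite{ALT} and to Kim and Lee
\cite{KimLee}, as recorded in \cite{Lam}. The simplest complete proof we know of
is Lam's. It adapts Verma's induction for Bruhat order \cite{Ver}, and it relies on
four substantial facts, for which it refers mainly to \cite{LamE}:
\begin{enumerate}
\item[(i)] $P_n$ is dual to an induced subposet of affine Bruhat order, which has
the lifting property;
\item[(ii)] a medial graph with lenses reduces, by Yang--Baxter, lens and loop
moves, to a well-defined matching;
\item[(iii)] $P_n$ is the closure order on the cells of the compactified space of
electrical networks;
\item[(iv)] every $\sigma\le\eta$ is obtained by resolving crossings in one fixed
medial graph of $\eta$.
\end{enumerate}
Hersh and Kenyon \cite{HK} later proved that $\hat P_n$ is shellable; see also
\cite{HS}. They quote Lam's theorem to see that it is thin. Shellability together
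with a direct check of thinness gives a second, much longer, route to the theorem.

\subsection*{What is new}
We prove the full theorem without using or reproving any of (i)--(iv), and without
quoting any other result. All four are replaced by the identity
\[
L(\eta^+)=L(\eta)\cup s_iL(\eta)\cup e_iL(\eta)
\]
of Lemma~\ref{key}, whose proof looks at no more than three chords at a time. Here
$L(\eta)$ is the principal ideal of $\eta$, the maps $s_i,e_i$ are the generators
of Brauer's diagram monoid \cite{Br}, and $\eta^+$ is the larger of $\eta$ and
$s_i\eta$. For intervals in $P_n$, Lam's case analysis then becomes a commutation
relation between two linear maps (Section~\ref{upper}). For intervals starting at
$\hat0$, where Lam needs (ii)--(iv), the main step becomes the one-line computation
\eqref{cap} (Section~\ref{lower}).

Several ideas are borrowed. Lemma~\ref{key} is modelled on the subword property of
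Bruhat order, in the form that principal ideals are products of sets $\{1,s_i\}$;
see \cite{MS}. Section~\ref{upper} adapts the idea of Stembridge's $0$-Hecke algebra
proof \cite{St} of Verma's theorem. In Section~\ref{lower}, the plan of cancelling
by $s_i$ and showing that the survivors form a principal ideal is Lam's; the proof
that they do is new. Section~\ref{moves} only restates the definition in a familiar
form, with a proof for completeness.

\section{The order in terms of chords}\label{moves}

Write $\sigma\to\rho$, and call this a \emph{move}, if $\rho$ is obtained from
$\sigma$ by replacing two crossing chords with one of the two other pairings of
their four endpoints.

The crossings in a lensless drawing of $\sigma$ correspond to the crossing pairs of
chords, and their resolutions correspond to the moves $\sigma\to\rho$. The resolved
drawing has $c(\sigma)-1$ crossings. Each crossing pair of chords of $\rho$ forces
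a crossing, so this drawing is lensless exactly when it has $c(\rho)$ crossings.
Thus $\rho\lessdot\sigma$ means that $\sigma\to\rho$ and $c(\rho)=c(\sigma)-1$.

\begin{lemma}\label{lem:moves}
We have $\rho\le\sigma$ if and only if $\rho$ is obtained from $\sigma$ by a
sequence of moves.
\end{lemma}

\begin{proof}
We must factor a move $\sigma\to\rho$ into covers. Say it replaces $aa',bb'$ by
$ab,a'b'$, where $a,b,a',b'$ are in cyclic order. A third chord that separates
$\{a,b\}$ from $\{a',b'\}$ crosses both old chords and neither new one. Any other
chord crosses equally many old and new ones. So $c(\sigma)-c(\rho)=1+2m$, where $m$
is the number of separating chords. If $m=0$, the move is a cover. Otherwise choose
a separating chord, and number the six endpoints $1,\dots,6$ in cyclic order,
starting from $a$. The move factors as
\[
14|25|36\ \to\ 13|25|46\ \to\ 12|35|46\ \to\ 12|36|45 .
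\]
Each factor lowers $c$, so we are done by induction on $c(\sigma)-c(\rho)$.
\end{proof}

In particular, the minimal elements of $P_n$ are those with $c=0$, so $\hat P_n$ is
graded by $c$. Put $L(\eta)=\{\sigma\in P_n:\sigma\le\eta\}$. A chord $\{i,i+1\}$
crosses nothing, so it takes part in no move. Hence
\begin{equation}\label{short}
\text{if $\eta$ contains the chord $\{i,i+1\}$, then so does every element of $L(\eta)$.}
\end{equation}

\section{The key identity}

Fix $i\in\ZZ/2n\ZZ$. If $\sigma$ contains $\{i,i+1\}$, put
$s_i\sigma=e_i\sigma=\sigma^+=\sigma$. Otherwise $\sigma$ has two chords $\{i,x\}$
and $\{i+1,y\}$, and we replace them
\begin{align*}
&\text{by $\{i,y\}$ and $\{i+1,x\}$ to get $s_i\sigma$,}\\
&\text{by $\{i,i+1\}$ and $\{x,y\}$ to get $e_i\sigma$.}
\end{align*}
Thus $s_i$ swaps the neighbouring points $i$ and $i+1$. This changes whether the
two chords cross, and affects no other crossing. Of the matchings $\sigma$ and
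$s_i\sigma$, let $\sigma^+$ be the one in which they cross and $\sigma^-$ the
other. Then
\[
c(\sigma^+)=c(\sigma^-)+1,\qquad \sigma^+\to\sigma^-,\qquad \sigma^+\to e_i\sigma .
\]
For $\sigma\in P_n$ and $X\subseteq P_n$ define
\[
T_i\sigma=\{\sigma,\,s_i\sigma,\,e_i\sigma\},\qquad T_iX=X\cup s_iX\cup e_iX .
\]
The set $T_i\sigma$ consists of all ways to re-pair the endpoints of the chords at
$i$ and $i+1$. Its largest element is $\sigma^+$, and
$T_i(s_i\sigma)=T_i\sigma=s_i(T_i\sigma)$.

\begin{lemma}\label{key}
For every $\eta\in P_n$ we have $T_iL(\eta)=L(\eta^+)$.
\end{lemma}

\begin{proof}
We drop the subscript $i$ and make two observations.

\smallskip
(a) \emph{If $\sigma\to\rho$, then $s\sigma\to s\rho$ or $\rho\in T\sigma$.}
If the four endpoints involved include both $i$ and $i+1$, then $\rho\in T\sigma$.
Otherwise $s$ preserves their cyclic order, so $s\sigma\to s\rho$.

\smallskip
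(b) \emph{If $e\sigma\to\rho$, then $\rho=e\sigma'$ for some move
$\sigma\to\sigma'$.}
If both chords involved belong to $\sigma$, make the same move in $\sigma$.
Otherwise, with $x,y$ as above, the move replaces $\{x,y\}$ and a chord $\{u,v\}$
of $\sigma$ by $\{x,u\}$ and $\{y,v\}$. The chord $\{u,v\}$ separates $x$ from $y$
but not $i$ from $i+1$, so it crosses $\{i,x\}$ or $\{i+1,y\}$. By symmetry assume
the former. Replace $\{i,x\},\{u,v\}$ by $\{x,u\},\{i,v\}$ to get $\sigma'$.

\smallskip
If $\sigma\to\rho$, then by (a) both $\rho$ and $s\rho$ are at most $\sigma^+$, so
$\rho^+\le\sigma^+$. Hence $\sigma\le\eta$ implies $\sigma^+\le\eta^+$, and so
$T\sigma\subseteq L(\eta^+)$. This proves $TL(\eta)\subseteq L(\eta^+)$.

Conversely, $TL(\eta)$ contains $\eta^+$, so it suffices to show that it is closed
under moves. Let $\sigma\le\eta$. A move from $\sigma$ lands in $L(\eta)$. By (a), a
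move from $s\sigma$ lands in $sL(\eta)$ or in $T\sigma$. By (b), a move from
$e\sigma$ lands in $eL(\eta)$.
\end{proof}

\begin{corollary}\label{top}
$P_n$ has a maximum $\hat1$, and every $\tau\ne\hat1$ satisfies $\tau<\tau^+$ for
some $i$.
\end{corollary}

\begin{proof}
Suppose that $\tau^+=\tau$ for all $i$, as holds for any maximal element. By
Lemma~\ref{key}, $L(\tau)$ is stable under every $s_i$, hence under all
permutations of the $2n$ points. So $L(\tau)=P_n$.
\end{proof}

\section{Intervals in $P_n$}\label{upper}

\begin{proposition}\label{prop:upper}
If $\tau<\eta$ in $P_n$, then $\chi([\tau,\eta])=0$.
\end{proposition}

\begin{proof}
Define a linear map $Z$ on the free abelian group $\ZZ P_n$ by
\[
Z\tau=\sum_{\sigma\ge\tau}(-1)^{c(\sigma)}\sigma .
\]
The coefficient of $\eta$ in $Z^2\tau$ is $(-1)^{c(\eta)}\chi([\tau,\eta])$, so it
suffices to show that $Z^2\tau=\tau$ for all $\tau$.

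Fix $i$, and let $Q$ be the set of matchings that do not contain $\{i,i+1\}$. It is
a disjoint union of pairs $\{\sigma^-,\sigma^+\}$, and $Z$ preserves $\ZZ Q$ by
\eqref{short}. Let $\tau,\sigma\in Q$. Since $\tau\notin e_iL(\sigma)$,
Lemma~\ref{key} gives
\[
\tau\le\sigma^+\iff(\tau\le\sigma\ \text{ or }\ s_i\tau\le\sigma)\iff\tau^-\le\sigma .
\]
So the linear map $p$ on $\ZZ Q$ defined by $p\sigma=\sigma^-$ satisfies
\[
Zp\,\tau=\sum_{\sigma\in Q,\ \sigma^+\ge\tau}(-1)^{c(\sigma)}\sigma
=\sum_{\rho\ge\tau,\ \rho=\rho^+}(-1)^{c(\rho)}(\rho-\rho^-)=(1-p)Z\,\tau .
\]
The last step holds because $1-p$ kills every $\rho$ with $\rho=\rho^-$. Thus
$Zp+pZ=Z$ on $\ZZ Q$, and therefore
\[
Z^2p=Z^2-ZpZ=pZ^2 .
\]

Now use downward induction on $\tau$. Clearly $Z^2\hat1=\hat1$. If $\tau\ne\hat1$,
choose $i$ with $\tau<\tau^+$, by Corollary~\ref{top}. Then $\tau^+\in Q$ and
$\tau=p\tau^+$, so $Z^2\tau=pZ^2\tau^+=p\tau^+=\tau$.
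\end{proof}

\section{Intervals starting at $\hat0$}\label{lower}

We use two relations of the Brauer monoid, for $n\ge2$:
\begin{align}
e_0T_j\sigma&=T_je_0\sigma &&\text{if $\{j,j+1\}\cap\{0,1\}=\emptyset$,}\label{far}\\
e_0T_1\sigma&=\{\sigma\} &&\text{if $\sigma$ contains $\{0,1\}$.}\label{near}
\end{align}
For \eqref{far}, note that $s_j$ only relabels points other than $0$ and $1$, so it
commutes with $e_0$. So does $e_j$: both $e_0e_j\sigma$ and $e_je_0\sigma$ consist of
$\{0,1\}$, $\{j,j+1\}$, and the pairs of ends of the paths formed by adding these
two edges to $\sigma$. For \eqref{near}, let $\{2,x\}$ be the chord of $\sigma$ at
$2$. Then $e_0$ sends each of the three pairings of $0,1,2,x$ to $\{0,1\},\{2,x\}$.

\begin{proposition}\label{prop:lower}
For every $\eta\in P_n$ we have $\chi(L(\eta))=1$, that is, $\chi([\hat0,\eta])=0$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. For $n\ge2$ it suffices to
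find a matching $\kappa$ that contains $\{0,1\}$ and has
$\chi(L(\kappa))=\chi(L(\eta))$. Indeed, by \eqref{short}, deleting this chord
identifies $L(\kappa)$ with a principal ideal of $P_{n-1}$ and preserves $c$.

Rotate the labels so that a shortest chord of $\eta$ is $\{0,k\}$, with
$1\le k\le n$. If $k=1$, take $\kappa=\eta$. So let $k\ge2$. By minimality, the
points $1,\dots,k-1$ are matched to points outside $\{0,\dots,k\}$.

In particular the chords at $0$ and $1$ cross, so $T_0L(\eta)=L(\eta)$ by
Lemma~\ref{key}. Thus $L(\eta)$ is stable under $s_0$ and $e_0$. The involution
$s_0$ changes the parity of $c$, except on the elements containing $\{0,1\}$, and
these form the set $e_0L(\eta)$. Hence
\[
\chi(L(\eta))=\chi(e_0L(\eta)).
\]

Now slide the endpoint $k$ back to $1$: put $\eta_k=\eta$ and
$\eta_j=s_j\eta_{j+1}$ for $j=k-1,\dots,1$. Then $\eta_j$ contains $\{0,j\}$. In
$\eta_{j+1}$ the chord at $j$ is the same as in $\eta$, so it crosses $\{0,j+1\}$.
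By Lemma~\ref{key}, $L(\eta_{j+1})=T_jL(\eta_j)$. Every element of $L(\eta_1)$
contains $\{0,1\}$, so \eqref{far} and \eqref{near} give
\begin{equation}\label{cap}
e_0L(\eta)=e_0\,T_{k-1}\cdots T_2\,T_1L(\eta_1)=T_{k-1}\cdots T_2\,L(\eta_1),
\end{equation}
where the product $T_{k-1}\cdots T_2$ is empty if $k=2$. By Lemma~\ref{key}, the
right side is a principal ideal $L(\kappa)$. Since $\kappa\in e_0L(\eta)$, it
contains $\{0,1\}$, as required.
\end{proof}

The poset $\hat P_n$ is graded by Section~\ref{moves} and has a maximum by
Corollary~\ref{top}. Propositions \ref{prop:upper} and \ref{prop:lower} cover all
its intervals, so the theorem is proved.

\begin{thebibliography}{99}

\bibitem{ALT} J. Alman, C. Lian and B. Tran,
\emph{Circular planar electrical networks I: the electrical poset $EP_n$},
arXiv:1309.2697.

\bibitem{Br} R. Brauer,
\emph{On algebras which are connected with the semisimple continuous groups},
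Ann. of Math. \textbf{38} (1937), 857--872.

\bibitem{HK} P. Hersh and R. Kenyon,
\emph{Shellability of face posets of electrical networks and the CW poset property},
arXiv:1803.06217.

\bibitem{HS} P. Hersh and G. Stadnyk,
\emph{Generalized recursive atom ordering and equivalence to CL-shellability},
arXiv:2212.03949.

\bibitem{KimLee} J. Kim and S. Lee,
\emph{Positroid stratification of orthogonal Grassmannian and ABJM amplitudes},
J. High Energy Phys. (2014), no.~9, 085.

\bibitem{Lam} T. Lam,
\emph{The uncrossing partial order on matchings is Eulerian},
J. Combin. Theory Ser. A \textbf{135} (2015), 105--111; arXiv:1406.5671.

\bibitem{LamE} T. Lam,
\emph{Electroid varieties and a compactification of the space of electrical networks},
arXiv:1402.6261.

\bibitem{MS} V. Mazorchuk and B. Steinberg,
\emph{Double Catalan monoids}, arXiv:1105.5313.

\bibitem{St} J. R. Stembridge,
\emph{A short derivation of the M\"obius function for the Bruhat order},
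J. Algebraic Combin. \textbf{25} (2007), 141--148.

\bibitem{Ver} D.-N. Verma,
\emph{M\"obius inversion for the Bruhat ordering on a Weyl group},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{4} (1971), 393--398.

\end{thebibliography}

\end{document}
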